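# A Local Physical Gauge for Massive Gauge Theory: Loop Feynman Rules and Power Counting for Single Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give five-component Feynman rules for any renormalizable gauge theory with Higgs mechanism, in a gauge that is both local and physical. It is the interpolating gauge, extended to the Goldstone fields and continued to imaginary velocity. The gauge-Goldstone propagator has the physical mass shell as its only real pole, and its residue projects on the three physical polarizations. Loop diagrams obey ordinary ultraviolet power counting, and no diagram has a threshold involving a ghost or an unphysical mode. We prove the on-shell match with the usual Feynman rules for all tree amplitudes, and to all loop orders for stable particles in a fully massive theory with a BRST-preserving regulator. Finally we prove that every single tree diagram for $2\to N$ scattering gives a cross section of at most $C\mu^{-2}\ln^{2N-4}(s/\mu^2)$, where $\mu$ is the scale of the masses and cuts. This includes the collinear, soft and forward regions.

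## I. INTRODUCTION

A longitudinal polarization vector grows like $k^\mu/m$, so single diagrams of a massive gauge theory can be far larger than their sum. The Goldstone equivalence theorem [1] gives the leading term of the sum. It omits terms that matter in processes with several scales, such as collinear splittings [2].

Physical gauges keep these terms by combining gauge and Goldstone fields into one object $W^M=(W^\mu,\phi)$ [2,3]. Chen [4] derived the five-component rules of the $SU(2)_L$ model and showed that its three-point tree amplitudes match the usual ones. The subject has developed in two directions.

The first keeps a covariant gauge and redefines the polarization vectors [5–7]. Cuomo, Vecchi and Wulzer [6] did so for a general theory to all orders. They also decomposed a propagator that joins two complete subamplitudes. A covariant propagator left inside a diagram, however, still spoils power counting near its pole. For example, take the neutrino-exchange diagram of $e^+e^-\to4$ massless fermions. It has no external vector to redefine and is the same in every $R_\xi$ gauge. Its cross section has the familiar growth $s/m_W^4$.

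The second is the Feynman-diagram (FD) gauge [8,9], which uses $n^\mu=(\mathrm{sgn}\,k^0,-\hat k)$ on every line. It removes large cancellations in the tree processes that have been studied numerically [8–10]. But this vector is not analytic and does not come from a local gauge-fixing term. The propagator also contains the unbounded factor $m/(|k^0|+|\vec k|)$. Its use in loops was raised as a question in [9]. We know of no answer, and of no proof that the integrated rate of every diagram behaves well at arbitrary multiplicity.

In unbroken theories the interpolating gauge of Doust and of Baulieu and Zwanziger [11] is local. Nagy and Soper [12] showed that it removes collinear singularities from gluon exchange. Its ghosts and unphysical gluons still propagate, on a second real shell $k^0=u|\vec k|$.

In this paper we add the Goldstone component to that gauge and continue it to $u^2=-1$. This removes the second shell and gives a local counterpart of the FD gauge. We obtain three results.

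1. The rules apply at every loop order, and only physical states go on shell in any diagram.
2. The on-shell match holds at every multiplicity and, under stated assumptions, every loop order.
3. The cross section of every single tree diagram grows at most logarithmically, with at most two logarithms per additional particle.

Section II derives the rules and the first result. Section III proves the on-shell match. Section IV proves the bound on single diagrams. The rules are collected in the Appendix.

## II. THE MODEL AND FEYNMAN RULES

### A. Lagrangian

We take a compact gauge group, fermions, and real scalars $\Phi=v+\chi$, with all interactions of dimension at most four. Gauge couplings are absorbed into the structure constants $f^{abc}$ and the real antisymmetric generators $T^a$, and $D_\mu\Phi=(\partial_\mu-W^a_\mu T^a)\Phi$. We choose a basis in which

$$(T^av)\cdot(T^bv)=m_a^2\delta^{ab},\qquad m_a\phi^a=(T^av)\cdot\chi .$$

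A massless vector has no fifth component. The quadratic Lagrangian of each vector is

$$\mathcal L_2=-\tfrac14(\partial_\mu W_\nu-\partial_\nu W_\mu)^2+\tfrac12(\partial_\mu\phi-mW_\mu)^2 .$$

For a mode $e^{-ikx}$, a linearized gauge transformation adds to $W^M$ a multiple of $k^M=(k^\mu,im)$.

The BRST variations are $\delta_BW^a_\mu=\partial_\mu c^a-f^{abc}W^b_\mu c^c$, $\delta_B\Phi=c^aT^a\Phi$ and $\delta_B\bar c^a=B^a$. We fix the gauge by

$$\mathcal L_{\rm gf}=\delta_B\big[\bar c^a(F^a+\tfrac\zeta2B^a)\big],\qquad F^a=\partial_0W^{0a}+\zeta\,(\nabla\cdot\vec W^a+m_a\phi^a). \tag{1}$$

Eliminating $B$ gives $-F^2/2\zeta-\bar c\,\delta_BF$. We use the family $\zeta=e^{-i\theta}$ with $0\le\theta\le\pi$. The end point $\zeta=1$ is the 't Hooft–Feynman gauge. The other end point, $\zeta=-1$, is the gauge we propose. We call it the *elliptic gauge*, since its ghost operator is elliptic. The intermediate values serve only in the proofs.

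### B. Propagator

Let $\omega=(\vec k^2+m^2)^{1/2}$ and define

$$t=(1,\vec0,0),\quad \ell=\frac{(0,\vec k,im)}{\omega},\quad \epsilon_\pm=(0,\vec\epsilon_\pm,0),\quad \epsilon_L=\frac{(0,m\hat k,-i|\vec k|)}{\omega}, \tag{2}$$

where $\vec\epsilon_\pm$ are the transverse helicity vectors. These five vectors are orthonormal in the positive-definite product of $\mathbb C^5$, and $k^M=k^0t+\omega\ell$. The vector $\epsilon_L$ was used for external states by Jeong [7]. On shell it equals the usual longitudinal vector minus $(|\vec k|/m\omega)k^M$.

Expanding $W$ in this basis, we find

$$2\mathcal L_2\equiv W^\dagger KW=(k^2-m^2)\sum_{\lambda=\pm,L}|W_\lambda|^2+|k^0W_\ell-\omega W_t|^2,\qquad F=-i(k^0W_t-\zeta\omega W_\ell). \tag{3}$$

The gauge-fixing term cancels the mixing of $W_t$ and $W_\ell$. With $\Delta=k_0^2-\zeta\omega^2$, the quadratic form becomes

$$(k^2-m^2)\sum_\lambda|W_\lambda|^2+\Delta\big(|W_\ell|^2-|W_t|^2/\zeta\big).$$

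The ghost propagator is $i/\Delta$. The gauge-Goldstone propagator is

$$D=\frac{iP}{k^2-m^2+i0}+\frac{i(\ell\ell^\dagger-\zeta\,tt^\dagger)}{\Delta},\qquad P=\sum_{\lambda=\pm,L}\epsilon_\lambda\epsilon_\lambda^\dagger . \tag{4}$$

The factors $1/\omega^2$ cancel between the two terms. For $I,J=1,\dots,4$,

$$D^{00}=\frac{-i\zeta}{\Delta},\qquad D^{0I}=0,\qquad D^{IJ}=\frac{i}{k^2-m^2+i0}\Big[\delta^{IJ}-(1-\zeta)\frac{k^Ik^{J*}}{\Delta}\Big]. \tag{5}$$

In the elliptic gauge Eq. (4) is simply

$$\boxed{\;D=\frac{i\,P}{k^2-m^2+i0}+\frac{i\,(1-P)}{k_0^2+\vec k^2+m^2}\;} \tag{6}$$

Both numerators are orthogonal projectors, so they are bounded uniformly in $k$ and $m$. We call the second term, and the ghosts, *auxiliary* lines.

At $\zeta=-1$ we have $F=-ik^\dagger W$. The condition $F=0$ therefore selects the vector of smallest norm in each class $W+ak$. For a massless on-shell line the gauge vector $(k^0,-\vec k)$ is proportional to that of the FD gauge.

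### C. Vertices

Since $F$ is linear, the vertices without ghosts come from the gauge-invariant Lagrangian. Apart from the scalar potential and the usual gauge and Yukawa couplings of fermions, they are given by

$$\begin{aligned}\mathcal L_{\rm int}={}&f^{abc}\partial^\mu W^{\nu a}W^b_\mu W^c_\nu-\tfrac14\big(f^{abc}W^b_\mu W^c_\nu\big)^2-W^a_\mu\,\partial^\mu\chi\cdot T^a\chi\\&+W^a_\mu W^{\mu b}\big[(T^av)\cdot(T^b\chi)+\tfrac12(T^a\chi)\cdot(T^b\chi)\big].\end{aligned} \tag{7}$$

The ghost interactions are

$$\mathcal L_{\rm gh}=-f^{abc}\big(\partial_0\bar c^a\,W^{0b}+\zeta\,\nabla\bar c^a\cdot\vec W^b\big)c^c-\zeta\,(T^av)\cdot(T^b\chi)\,\bar c^ac^b . \tag{8}$$

No vertex has more than one derivative, and none contains an inverse mass.

### D. Loop Diagrams

**Ultraviolet behavior.** A full Wick rotation would meet the poles $k^0=\pm i\omega$ of Eq. (6). A partial rotation is enough, as in Zimmermann's treatment of Minkowski integrals [13]. Put all energies on the line $k^0=e^{i\alpha}x$, with $x$ real and $0<\alpha\le\pi/4$.

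Every denominator is then $e^{2i\alpha}x^2+e^{i(\pi-\theta)}\omega^2$, with $\theta=0$ for the physical ones. The two phases differ by at most $\pi-2\alpha$. After multiplication by a constant phase, the real part of the denominator is therefore at least

$$\sin\alpha\,(x^2+\omega^2),\qquad\text{uniformly for }0\le\theta\le\pi . \tag{9}$$

By Eq. (5), each boson or ghost propagator is now a rational function bounded by a multiple of $1/(x^2+\omega^2)$. Each momentum derivative improves the bound by one power. These are the bounds needed for Euclidean power counting [14]. After subdivergences are subtracted, the divergence of a diagram is a polynomial of the usual degree. The counterterms are thus local and of dimension at most four. They need only be rotation invariant, and they may be complex.

Eq. (9) also gives each denominator a convergent Schwinger representation. Dimensional regularization is defined as usual, with $d-1$ spatial dimensions. Minkowski amplitudes are the limits $\alpha\to0$.

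**Thresholds.** With $u=e^{-i\theta/2}$,

$$\int\frac{dk^0}{2\pi}\,\frac{i\,e^{-ik^0x^0}}{k_0^2-\zeta\omega^2}=\frac{e^{-iu\omega|x^0|}}{2u\omega}.$$

Split each line as in Eq. (4), order the vertices in time, and integrate over the successive time differences. A time derivative at a vertex gives either a factor proportional to $\omega$ or a delta function that contracts a line. Each remaining intermediate state contributes one energy denominator. In the elliptic gauge $u=-i$, and this denominator is

$$E-\sum_{\rm physical}\omega+i\sum_{\rm auxiliary}\omega+i0, \tag{10}$$

where $E$ is the external energy flowing through the state.

For real $E$, the modulus of (10) is at least the sum of the auxiliary $\omega$'s. A state containing an auxiliary line can therefore never go on shell, except at the soft point where all such lines are massless and have zero momentum. In every other state each vector line carries the physical polarization sum $P$. This proves the first result. It holds diagram by diagram, with no cancellation against ghosts.

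## III. ON-SHELL MATCH FOR ALL AMPLITUDES

### A. Tree Amplitudes

We adapt the standard argument based on off-shell currents [15]. Massless particles are allowed here.

Give each external particle but one a nilpotent marker $\tau_i$, odd for fermions. We solve the classical equations, without gauge fixing, by a series

$$X=\sum_S\tau_SX_Se^{-ik_Sx}.$$

Here $X$ denotes all fields, $S$ runs over nonempty subsets of the marked particles, and $X_{\{i\}}$ is the external wave function. The equation for $S$ is $K(k_S)X_S=-J_S$, where $J_S$ is built from smaller subsets.

If the equations hold for the smaller subsets, the Noether identity gives $k_S^\dagger J_S=0$ for each vector field. Now set $X_S=iDJ_S$, which solves the gauge-fixed equation. Contracting that equation with $k_S^\dagger$ gives $\Delta F=0$, so $F=0$ and the original equation holds too. The recursion generates exactly the tree diagrams. The amplitude is the current of the full set, contracted with the last wave function.

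Consider two such solutions, obtained in different gauges or with wave functions that differ by multiples of $k_i^M$. Suppose they agree on all subsets smaller than a proper subset $S$. Their difference at $S$ then lies in the kernel of $K$, which off shell is spanned by $k_S^M$. A gauge transformation proportional to $\tau_S$ removes this difference and otherwise affects only larger subsets. By induction the solutions can be made to agree on all proper subsets.

These transformations do not change the amplitude. For the full set, $KX_S+J_S$ is the first nonzero term of a covariant field equation, so it is invariant. The last wave function annihilates $K$, and its part along $k^M$ annihilates $J_S$.

Hence tree amplitudes computed with Eqs. (2) and (6) equal the usual ones. They vanish when any nonempty set of polarizations is replaced by $k^M$.

### B. Loop Amplitudes

In this subsection we make three assumptions.

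- All particles are massive.
- Each external particle is lighter than every multiparticle state in its self-energy.
- The regulator preserves BRST symmetry. Dimensional regularization does so in the absence of $\gamma_5$ [16].

They hold, for example, in the bosonic sector of the model of [4] when $m_h<2m_W$. We use the same bare parameters for all $\zeta$ and keep tadpole diagrams.

Let $\hat X$ be the fields after the gauge transformation that sets every $\phi^a$ to zero, so that $\hat W_\mu=W_\mu-\partial_\mu\phi/m+\cdots$. They are local gauge-invariant power series, in the spirit of [17]. Finitely many terms contribute at each loop order.

The BRST identities require that propagators invert the kinetic operators, that loop momenta may be shifted, and that integrals of polynomials vanish. All three hold on the contour of Section II D, where by Eq. (9) the integrals are smooth in $\theta$. Since $\partial_\zeta\mathcal L_{\rm gf}$ is a BRST variation,

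$$\partial_\zeta\langle\hat X\cdots\hat X\rangle=i\Big\langle\delta_B\Big[\int\bar c\,\big(\nabla\cdot\vec W+m\phi+\tfrac12B\big)\,\hat X\cdots\hat X\Big]\Big\rangle=0 . \tag{11}$$

These correlators are thus the same at $\zeta=-1$ as in Feynman gauge. In particular, near the pole mass $M$,

$$G\equiv\langle\hat X\hat X\rangle\simeq\frac{i\sum_\lambda w_\lambda\bar w_\lambda}{k^2-M^2},$$

where $w_\lambda$ is the usual wave function times a normalization, and $\simeq$ means equality up to regular terms. The multiple poles of the higher correlators give the usual S-matrix. We must express it through amputated diagrams of the elliptic gauge.

First, all one-particle-irreducible two-point functions are regular near the shell. Indeed, each denominator (10) is at least a constant times the total $\omega$ of its state. For a state with an auxiliary line this follows from the imaginary part and the mass gap. For a purely physical state it follows from stability.

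Next write $G\simeq Z\mathcal DZ'$, where $\mathcal D$ is the full propagator of $X$. The factors $Z,Z'$ are the irreducible, hence regular, mixings of $\hat X$ with $X$. Split the full kinetic matrix into the physical modes of the given mass and the rest. By Eq. (6), the tree-level block of the remaining modes is invertible near the shell. It stays invertible order by order, so block inversion gives

$$\mathcal D\simeq R\,H^{-1}R'.$$

Here $H$ is the Schur complement on the physical modes, and $R,R'$ are regular. At tree level the columns of $R$ are the polarizations (2), or the usual scalar and spinor wave functions.

At tree level $ZR$ maps these to the usual polarizations, so it is injective. It therefore has a regular left inverse $(ZR)^{-1}$ to all orders. It follows that

$$\langle X\hat X\rangle\simeq RH^{-1}R'Z'\simeq R\,(ZR)^{-1}G .$$

As in the usual LSZ argument, the multiple pole at generic momenta comes from the amputated function $\mathcal A$ with one factor $\langle X\hat X\rangle$ on each leg. Comparing residues in Eq. (11) gives

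$$\mathcal M_{\rm usual}=\mathcal A_{M_1M_2\cdots}\,\mathcal E^{M_1}_{\lambda_1}\mathcal E^{M_2}_{\lambda_2}\cdots,\qquad \mathcal E_\lambda=R\,(ZR)^{-1}w_\lambda=\epsilon_\lambda+O(\hbar). \tag{12}$$

Outgoing legs follow from $k\to-k$. This is the on-shell match to all orders. The wave functions $\mathcal E_\lambda$ are determined by two-point functions alone.

### C. A One-Loop Check

In the $SU(2)_L$ model, $\langle\Phi\cdot\Phi\rangle=\langle(v+h)^2+\phi^a\phi^a\rangle$ must be independent of $\zeta$. The couplings that give a $\zeta$-dependent tadpole are

$$\frac hv\Big[m^2W_\mu W^\mu-mW^\mu\partial_\mu\phi-\zeta m^2\bar cc-\tfrac12m_h^2\phi^2\Big].$$

The contribution of the last term to $2v\langle h\rangle$ cancels $\langle\phi^a\phi^a\rangle$. By Eq. (5), the integrands of the first three terms are $im^2$ times, respectively,

$$-\frac\zeta\Delta-\frac{d-1}{k^2-m^2}+\frac{(1-\zeta)\vec k^2}{(k^2-m^2)\Delta},\qquad-\frac{(1-\zeta)\vec k^2}{(k^2-m^2)\Delta},\qquad\frac\zeta\Delta .$$

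Their sum is $-(d-1)/(k^2-m^2)$. It is independent of $\zeta$ and counts the $d-1$ physical polarizations.

## IV. POWER COUNTING FOR SINGLE DIAGRAMS

We now work at tree level in the elliptic gauge, for any theory of Section II A, including the Standard Model. Consider $a+b\to N$ particles in the center-of-mass frame, with $a$ along $+z$. Let $\mu>0$ bound all masses and dimensionful couplings, and put $L=\ln(s/\mu^2)$.

Fix $c_0>0$. Let $\Omega$ be the region in which all final particles and all internal lines satisfy

$$m_i^2+p_{iT}^2\ge c_0\mu^2,\qquad(p_i+p_j)^2\ge c_0\mu^2\ \ (i\ne j),\qquad|k^2-m^2|\ge c_0\mu^2 . \tag{13}$$

The first two conditions are automatic for final particles with masses of order $\mu$. The third excludes windows around propagator poles.

We will prove that, for large $s/\mu^2$, **every single diagram $G$, with any helicities, obeys**

$$\boxed{\;\sigma_G\equiv\frac1{2s}\int_\Omega d\Phi_N\,|\mathcal M_G|^2\le\frac{C}{\mu^2}\,L^{2N-4}.\;} \tag{14}$$

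If in addition all internal lines on the path from $a$ to $b$ have $|k^2|\ge c_0s$, then

$$\sigma_G\le\frac Cs\,L^{2N-4}. \tag{15}$$

The constant depends only on $N$, $c_0$, the field content and the dimensionless couplings. Below, $\lesssim$ and $\approx$ are understood up to such constants. The power of $s$ in (14) cannot be improved, as $t$-channel vector exchange shows.

The starting point is the suppression of collinear vertices in physical gauges, familiar from massless theories [18]. We need a version that is uniform in masses, energies and angles.

### A. Lines and Vertices

Call the path from $a$ to $b$, including its ends, the *chain*. The other lines form timelike *cascades* attached to it. Assign to each line an energy $E$ and a virtuality $Q$:

$$\text{cascade: }E=k^0,\ \ Q^2=k^2;\qquad\text{chain: }E=|k^0|+|\vec k|+\mu,\ \ Q^2=|k^2|+\mu^2 .$$

By Eq. (13), $m\lesssim Q\lesssim E$. Internal lines also satisfy $Q\gtrsim\mu$, $|k^2-m^2|\approx Q^2$ and $|k^0|+\omega\approx E$.

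Each propagator is $Q^{-2}$ times a bounded sum of products of two wave functions. For vectors this follows from Eq. (6). The wave functions are the $\epsilon_\lambda$ and the small vectors $(Q/E)t$ and $(Q/E)\ell$. For fermions we use

$$\not k+m=\frac{k^0+\omega}{2\omega}\sum u\bar u(\vec k)+\frac{k^0-\omega}{2\omega}\sum v\bar v(-\vec k).$$

One term consists of on-shell spinors of norm $\lesssim\sqrt E$. The other has size $\big||k^0|-\omega\big|\lesssim Q^2/E$, so it consists of small spinors of norm $\lesssim Q/\sqrt E$.

Let $n=(1,\hat n)$ be a null vector. We say a line is *aligned with $n$ to accuracy $\delta$* if

$$Q+|\vec k-k^0\hat n|\lesssim E\delta . \tag{16}$$

Every line is aligned to accuracy 1. The wave functions of an aligned line, internal or external, obey

$$|n_\mu\epsilon^\mu|\lesssim\delta,\qquad\|\not n\psi\|,\ \|\bar\psi\not n\|\lesssim\sqrt E\,\delta . \tag{17}$$

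This is immediate for the small wave functions, and for $\delta\gtrsim1$. Otherwise $\omega\approx E$ and $\mathrm{sgn}(k^0)\hat k=\hat n+O(\delta)$. Transversality then gives (17) for $\epsilon_\pm$. The factor $m/\omega$ in Eq. (2) gives it for $\epsilon_L$, and the Dirac equation gives it for spinors.

Suppose the three lines of a cubic vertex are aligned with the same $n$ to accuracy $\delta$. Then

$$|V|\lesssim E_{\max}\,\delta, \tag{18}$$

where $E_{\max}$ is the largest of their energies. There are three cases.

a) In a derivative vertex of Eq. (7), each term contains $k\cdot\epsilon=k^0\,n\cdot\epsilon+O(E_{\max}\delta)$. Eq. (17) applies.

b) A bosonic vertex without derivatives is $\lesssim\mu$. At least one of its lines has $\mu\lesssim Q\lesssim E\delta$.

c) In a fermion vertex, insert $1=(\not n\not{\bar n}+\not{\bar n}\not n)/4$ with $\bar n=(1,-\hat n)$. Move $\not n$ onto the nearer spinor, using $\not\epsilon\not n=2n\cdot\epsilon-\not n\not\epsilon$ where needed. Every term then contains a factor bounded by (17).

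A quartic vertex is $\lesssim1$, and at least two of its lines lead away from the chain. Combine these two into a fictitious cascade line of virtuality $Q$, and write $1=Q\cdot Q^{-2}\cdot Q$. The two new cubic vertices obey (18) by Eq. (16). We may therefore assume that all vertices are cubic.

### B. Cascades

Consider $k\to k_1+k_2$, with velocities $\vec\beta_i=\vec k_i/E_i$. We have

$$Q^2\ge2k_1\cdot k_2=E_1E_2\Big(|\vec\beta_1-\vec\beta_2|^2+\frac{Q_1^2}{E_1^2}+\frac{Q_2^2}{E_2^2}\Big).$$

The velocity of $k$ lies between $\vec\beta_1$ and $\vec\beta_2$. Taking $\hat n$ along $\vec\beta_1$, all three lines are aligned to accuracy $Q/\sqrt{E_1E_2}$. With $z=E_1/E$, Eq. (18) gives

$$|V|^2\lesssim\min\Big(E^2,\frac{Q^2}{z(1-z)}\Big).$$

If $|\vec k|\le E/2$, then $E\approx Q$ and $\int d\Phi_2|V|^2\lesssim Q^2$. Otherwise $d\Phi_2=E\,dz/(8\pi|\vec k|)$ after the azimuthal integral, and $\int d\Phi_2|V|^2\lesssim Q^2L$.

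The squared propagator supplies $Q^{-4}$, and $\int dQ^2/Q^2\lesssim L$. By induction, a cascade of $p\ge2$ particles acts as one particle of mass $Q$ with weight

$$d\nu\lesssim L^{2p-3}\,\frac{dQ^2}{Q^2},\qquad\int d\nu\lesssim L^{2p-2}, \tag{19}$$

uniformly in its energy and direction. The second bound also holds for $p=1$.

Let $r$ be the number of cascades attached to the chain. If $r=1$, the cascade is at rest and its first splitting gives no logarithm. The remaining vertex is $\lesssim\sqrt s$, which gives (15) and hence (14).

For $r\ge2$ the cascades contribute $L^{2(N-r)}$ in total. Under the hypothesis of (15), the squared chain is $\lesssim s^{2-r}$ and its phase space is $\lesssim s^{r-2}$. This proves (15). For (14) it remains to bound the cross section of the chain by $L^{2r-4}/\mu^2$, uniformly in the cascade masses.

### C. The Chain

Let the cascade momenta be $k_1,\dots,k_r$. The chain momenta are $q_0=p_a$ and $q_j=q_{j-1}-k_j$, with energies $E_j$ and virtualities $Q_j$. With $k^\pm=k^0\pm k^3$, define

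$$x_j=\sum_{l>j}k_l^+,\qquad y_j=\sum_{l\le j}k_l^-,\qquad\kappa_j^2=k_j^+k_j^-=k_j^2+k_{jT}^2\gtrsim\mu^2+k_{jT}^2 .$$

The last inequality follows from the first cut in (13). We have $q_j^+=x_j-p_b^+$ and $q_j^-=p_a^--y_j$, with $p_a^-,p_b^+\lesssim\mu^2/\sqrt s$. Therefore

$$Q_j^2\approx x_jy_j+q_{jT}^2+\mu^2,\qquad E_j\approx x_j+y_j+Q_j . \tag{20}$$

Along the chain $x_j$ falls from $\sqrt s$ to $0$, while $y_j$ rises from $0$ to $\sqrt s$. Let $j_*$ be the first index with $x_j<y_j$.

Take a vertex $j<j_*$. Since $y_j\le x_j$, Eq. (20) gives $y_j\lesssim Q_j$ and $y_jE_j\lesssim Q_j^2$. Also $k_{jT}^2\le\kappa_j^2\le x_{j-1}y_j$, so that

$$Q_j^2\lesssim Q_{j-1}^2+x_{j-1}y_j,\qquad Q_{j-1}^2\lesssim Q_j^2+x_{j-1}y_j .$$

The first relation gives $E_j\lesssim E_{j-1}$, and hence $E_{\max}\approx E_{j-1}$. The second then gives $Q_{j-1}^2\lesssim Q_j^2E_{j-1}/E_j$, and hence $Q_{j-1}/E_{j-1}\lesssim Q_j/E_j$.

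Both chain lines are thus aligned with $+z$ to accuracy $Q_j/E_j$. The line $k_j$ is aligned to accuracy

$$\sqrt{k_j^-/k_j^+}=k_j^-/\kappa_j\le y_j/\kappa_j\lesssim Q_j^2/(E_j\kappa_j).$$

Eq. (18) now gives

$$\frac{|V_j|}{Q_j^2}\lesssim\frac{E_{j-1}}{E_j}\Big(\frac1{Q_j}+\frac1{\kappa_j}\Big). \tag{21}$$

For $j>j_*$ the mirror argument applies, with the lines $q_j$ and $q_{j-1}$ exchanged. For the central vertex we use $|V_{j_*}|\lesssim E_{j_*-1}+E_{j_*}$.

In the product over the chain the energy ratios telescope. With $E_c=\min(E_{j_*-1},E_{j_*})$ we obtain

$$|\mathcal M_{\rm chain}|^2\lesssim\frac{s^2}{E_c^2}\prod_{j\ne j_*}f_j,\qquad f_j=\frac1{\tilde q_{jT}^2+\mu^2}+\frac1{k_{jT}^2+\mu^2}. \tag{22}$$

Here $\tilde q_{jT}=\sum_{l\le j}k_{lT}$ for $j<j_*$, and $\tilde q_{jT}=\sum_{l\ge j}k_{lT}$ for $j>j_*$.

Each $f_j$ depends only on $k_{jT}$ and on transverse momenta further from $j_*$. We can therefore integrate from the center outwards, and each $\int d^2k_{jT}\,f_j\lesssim L$. Each rapidity ranges over an interval of length $\lesssim L$. Fix $j_*$ and a small constant $\eta$, and distinguish two cases.

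a) $E_c\ge\eta\sqrt s$. Choose a neighbor $j$ of $j_*$ and use $f_j\lesssim1/\mu^2$. The two-body phase space of $k_j$ and $k_{j_*}$ absorbs momentum conservation and is bounded by a constant. Each of the other $r-2$ cascades gives $L^2$. The flux cancels $s^2/E_c^2\lesssim s$, leaving $L^{2r-4}/\mu^2$.

b) $E_c<\eta\sqrt s$. The line $q_i$ with $E_i=E_c$ is internal, and $x_i,y_i\lesssim\eta\sqrt s$. Hence there are cascades $A\le i<B$ with

$$k_A^+,\ k_B^-\ge\frac{\sqrt s}{2r},\qquad k_A^-,\ k_B^+\lesssim\eta\sqrt s .$$

Use the two longitudinal delta functions to fix the rapidities of $A$ and $B$. There are at most two solutions, and the Jacobian is $k_A^+k_B^--k_A^-k_B^+\gtrsim s$. The other rapidities give $L^{r-2}$. The transverse delta function removes $k_{j_*T}$.

The line $q_i$ belongs to $f_j$ for a neighbor $j$ of $j_*$, so $E_c^2\gtrsim\tilde q_{jT}^2+\mu^2$. By the Cauchy–Schwarz inequality,

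$$\int d^2k_{jT}\,\frac{f_j}{\tilde q_{jT}^2+\mu^2}\lesssim\frac1{\mu^2}.$$

The other transverse integrals give $L^{r-2}$. The flux and the Jacobian cancel the factor $s^2$ in Eq. (22), and we again find $L^{2r-4}/\mu^2$.

There are finitely many choices of $j_*,i,A,B$. Summing over them and multiplying by $L^{2(N-r)}$ proves Eq. (14).

## V. CONCLUSIONS

We have constructed five-component Feynman rules from a local gauge-fixing term, with a propagator whose only real pole is the physical one. The rules apply at every loop order, no diagram has an unphysical threshold, and the amplitudes match the usual ones. At tree level, the power growth of single diagrams is absent after integration over the collinear, soft and forward regions, for any multiplicity.

The results have two limits. Eqs. (14) and (15) are upper bounds at tree level. They do not exclude destructive interference, and we have not proved a loop analogue. Also, the loop match assumes massive particles, stable external states and a BRST-preserving regulator. Applying it to Standard Model loops requires the usual additional treatment of $\gamma_5$, infrared divergences and finite widths.

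## APPENDIX: FEYNMAN RULES

The rules of the elliptic gauge are as follows, with $\omega^2=\vec k^2+m^2$ and $\ell=(0,\vec k,im)/\omega$.

| Element | Rule |
|---|---|
| Gauge-Goldstone line | Eq. (6), with $P=1-tt^\dagger-\ell\ell^\dagger$ |
| Ghost line | $i/(k_0^2+\omega^2)$ |
| Physical scalar and fermion lines | as usual |
| Incoming vector | $\epsilon_\pm$ or $\epsilon_L$ of Eq. (2); $\mathcal E_\lambda$ of Eq. (12) beyond tree level |
| Outgoing vector at tree level | complex conjugate of the incoming one |
| Vertices without ghosts | Eq. (7), the scalar potential and the fermion couplings |
| Ghost vertices | Eq. (8) with $\zeta=-1$ |
| Loop energies | $k^0=e^{i\alpha}x$ with $0<\alpha\le\pi/4$, then $\alpha\to0$ |
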